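\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\title{Clinching with Online Supply via the Excess Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of perishable goods has to allocate and charge for each unit before learning how many more will come. Goel, Mirrokni and Paes Leme showed that, for buyers with budgets, the Adaptive Clinching Auction can be run in this way: every buyer's allocation and payment are non-decreasing in the supply. We give a short, self-contained proof of their theorem, including the case of tied values.

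The proof follows a single number, the \emph{excess budget}: the money held by the active buyers minus the cost of the unsold goods at the current price. This number determines all the active buyers' remaining budgets. It evolves by an order-preserving rule that does not mention the supply, and more supply only lowers its starting point.
\end{abstract}

\section{Introduction}

An advertising platform sells pageviews as they occur, to buyers whose budgets cover a whole day. If the day's supply were known, the platform could run the Adaptive Clinching Auction of Dobzinski, Lavi and Nisan \cite{DLN}, which is truthful and Pareto-optimal when budgets are public. As the supply is not known, the natural plan is to maintain the auction's outcome for the supply seen so far. This works provided that new supply never forces the platform to take back goods or to refund money.

Goel, Mirrokni and Paes Leme \cite{GMP} proved that it never does. Their proof develops five structural statements about the auction, with the help of a principle of induction over the reals. It then couples two runs with different supplies. The prices are split into three ranges according to which runs have begun clinching, and the jumps caused by departing buyers need a further case analysis. This paper asks: \emph{is there a direct reason why more supply makes every buyer pay more and receive more?}

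We give one. Let $M$ be the money held by the active buyers minus the cost of the unsold goods. We show that an active buyer with initial budget $B_i$ always has exactly $\min\{B_i,M\}$ left. It follows that, as the price $p$ rises,
\[
p\,\frac{dM}{dp}=M-\sum_{k\text{ active}}\min\{B_k,M\},
\qquad\text{and}\qquad
M\mapsto\max\{M-B_j,0\}\ \text{ when buyer $j$ leaves.}
\]
Both rules preserve order, and neither involves the supply. A larger supply makes $M$ start lower, so $M$ stays lower, and everybody has paid at least as much at every price. Paying at least as much by every price buys at least as many goods.

\paragraph{Where the simplification comes from.}
The argument in \cite{GMP} tracks the largest remaining budget among the active buyers. That quantity equals $M$ once clinching has begun, and the formula relating it to the unsold supply is used there on that range of prices. Before clinching begins, however, the largest budget carries no information about the supply. Our contribution is to take the formula as a definition, valid at all prices, and to rewrite the rules of the auction in terms of it. One lemma then replaces the five structural statements. The three price ranges and the coupling disappear, and the analysis of jumps reduces to the fact that $\max\{M-B_j,0\}$ is non-decreasing in $M$.

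\paragraph{Related Work.}
Clinching is due to Ausubel \cite{Ausubel} and was adapted to budgets in \cite{DLN}. Bhattacharya, Conitzer, Munagala and Xia \cite{BCMX} described the auction for a divisible good as a differential process. They showed that the clinching buyers are those with the largest remaining budget, and that the other active buyers have spent nothing (Lemmas 3.3 and 3.5 there). This structure, restated in \cite[Corollary 4.12]{GMP}, is the precursor of our Lemma~\ref{lem:cap}. Our passage from payments to allocations is the \emph{wishful allocation} argument of \cite[Lemma 4.6 and Proposition 4.14]{GMP} in integrated form. We prove everything we use. For buyers with a common budget, Devanur, Ha and Hartline \cite{DHH} give a closed form for the auction.

Auctions with unknown supply go back to Mahdian and Saberi \cite{MS}. Babaioff, Blumrosen and Roth \cite{BBR} proved that truthfulness and efficiency are incompatible online when buyers have capacities instead of budgets. Recently, Zhang et al.\ \cite{ZLSZXH} showed that the online auction of \cite{GMP} also resists buyers who split their budgets among false identities. We know of no proof of supply monotonicity other than that of \cite{GMP}.

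\section{Preliminary Definitions}

A divisible good is sold to $n$ players. Player $i$ has a value $v_i\ge0$ per unit and a public budget $B_i\ge0$. Her utility for receiving $x_i$ units and paying $\pi_i$ is $v_ix_i-\pi_i$ if $\pi_i\le B_i$, and $-\infty$ otherwise. An auction maps the values $v$, the budgets $B$ and a supply $s\ge0$ to allocations $x(v,B,s)$, of total at most $s$, and payments $\pi(v,B,s)$.

We write $[z]^+=\max\{z,0\}$, and $\partial f$ for the right derivative of $f$ with respect to the price. Inequalities between vectors hold coordinatewise. We need one standard fact from calculus: a continuous function on an interval with $\partial f\le0$ in the interior is non-increasing. In particular, if $f$ is continuous and $\partial f$ equals a continuous function $g$, then $f$ is an antiderivative of $g$.

\section{Online Supply Model}

The seller sees cumulative supplies $s_1\le s_2\le\cdots$ and does not know which one is the last. At step $t$ she wants the cumulative outcome to be that of the auction with supply $s_t$, and she may only add goods and charges to the previous outcome.

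\begin{defn}[\cite{GMP}]
A multi-unit auction is an auction in the \emph{strong online supply model} if $x(v,B,s)$ and $\pi(v,B,s)$ are non-decreasing in $s$ for all $v$ and $B$.
\end{defn}

\section{Clinching Auctions and Supply Monotonicity}

We prove the following result, which is Theorem 4.1 of \cite{GMP}.

\begin{theorem}\label{thm:main}
The Adaptive Clinching Auction is an auction in the strong online supply model. That is, for all $v,B\in\R_+^n$ and $0\le s\le\hat s$,
\[
x(v,B,s)\le x(v,B,\hat s)\qquad\text{and}\qquad \pi(v,B,s)\le\pi(v,B,\hat s).
\]
\end{theorem}

The auction is incentive-compatible, individually rational and Pareto-optimal for each fixed supply \cite{DLN,BCMX}, so its online version has these properties at every step. They play no role in the proof.

\subsection{Adaptive Clinching Auction}

We assume that at least two players have both a positive value and a positive budget. Otherwise there is no competition and the auction is settled at price zero: the supply goes for free to a player determined by $v$ and $B$ alone, or is unsold. The theorem is trivial in that case.

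The auction raises a price $p$ and maintains a set $A$ of active players, allocations $x_i$ and remaining budgets $b_i$. The payments so far are $\pi_i=B_i-b_i$, and the unsold supply is $S=s-\sum_i x_i$. The values $v_i$ cut the price axis into intervals $[\alpha,\beta)$, which we call \emph{phases}.

\begin{defn}[Adaptive Clinching Auction]\label{def:auction}
At $p=0$ we have $x=0$, $b=B$ and $A=\{i: v_i>0\}$. The state then changes in two ways.
\begin{itemize}
\item \emph{During a phase}, $A$ is fixed and $x,b$ are continuous. For $p>0$ the clinching set is
\[
C=\Big\{i\in A:\ S=\sum_{k\in A\setminus i} b_k/p\Big\}.
\]
If $i\in C$, then $\partial x_i=S/p$ and $\partial b_i=-S$. Otherwise $\partial x_i=\partial b_i=0$.
\item \emph{At the end of a phase}, the players with $v_j=p$ \emph{exit} one at a time, in order of index. In an exit, $j$ is removed from $A$. Then, simultaneously, every $i$ still in $A$ buys
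\[
\delta_i=\Big[S-\sum_{k\in A\setminus i} b_k/p\Big]^+
\]
units and pays $p\delta_i$ for them.
\end{itemize}
The outcome is the pair $(x,\pi)$ after the last exit.
\end{defn}

For distinct values this is Definition 4.2 of \cite{GMP}. Ties are handled by repeating the exit step, as in Appendix C of that paper. Our proof applies to any functions that obey these rules.

A \emph{moment} is a point of the run with $p>0$, where the states before and after each exit count as separate moments. The moments, and the active set at each of them, depend only on $v$. We write $x_i(p)$, $M(p)$ and so on for values at price $p$ after any exits there.

\begin{defn}[Excess budget]
The \emph{excess budget} is $M=\sum_{k\in A}b_k-pS$.
\end{defn}

A purchase at the current price lowers both terms of $M$ by the amount paid, so it leaves $M$ unchanged. Also, $pS-\sum_{k\in A\setminus i}b_k=b_i-M$ for every active $i$. The rules therefore take the following form, where primes denote values after the exit:
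\begin{align}
&\text{in a phase:} && C=\{i\in A: b_i=M\}, && \partial S=-|C|\,S/p,\qquad \partial M=-S; \label{eq:phase}\\
&\text{when $j$ exits:} && M'=M-b_j, && b_i'=b_i-[b_i-M']^+=\min\{b_i,M'\}\quad(i\in A'). \label{eq:exit}
\end{align}
As $p\downarrow0$ we have $b_i\to B_i$ and $M\to\sum_{k\in A}B_k$. By our assumption, this sum is strictly larger than each of its terms. So $C$ is empty at first, and
\begin{equation}\label{eq:start}
x=0,\qquad b=B,\qquad M=\sum_{k\in A}B_k-ps>\max_{i\in A}B_i\qquad\text{for all small }p>0.
\end{equation}

The only structural fact we need is that $M$ acts as a common cap on the budgets.

\begin{lemma}\label{lem:cap}
At every moment, $S\ge0$, $M\ge0$, and $b_i=\min\{B_i,M\}$ for all $i\in A$.
\end{lemma}

\begin{proof}
By \eqref{eq:start} this holds for small $p$. We check that phases and exits preserve it.

\emph{Phases.} By \eqref{eq:phase}, $\partial(S^2)\le0$. So if $S$ reaches $0$, it stays there, and $M$ is constant for the rest of the phase. In particular $S\ge0$ throughout, and $M$ is non-increasing.

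An active player $i$ keeps $b_i=B_i<M$ until the first price at which $b_i=M$. From then on $b_i=M$. Indeed, suppose that equality holds at a price $c$ and fails on $(c,q]$. Then $b_i$ is constant on $[c,q]$, and $i\in C$ at $c$, so $S(c)=-\partial b_i(c)=0$. But then $M$ is constant on $[c,q]$ too, a contradiction. As $M$ never rises, this proves $b_i=\min\{B_i,M\}$. Finally, if $M$ reaches $0$, then all active budgets are $0$. Hence $S=0$, and $M$ stays at $0$.

\emph{Exits.} By \eqref{eq:exit}, $M'=M-\min\{B_j,M\}$ lies in $[0,M]$. Hence $b_i'=\min\{B_i,M,M'\}=\min\{B_i,M'\}$ for $i\in A'$. If nobody buys, then $S'=S\ge0$. If $i$ buys, then $b_i'=M'$, which says that $pS'=\sum_{k\in A'\setminus i}b_k'\ge0$.
\end{proof}

\subsection{Supply Monotonicity}

Fix $v$ and $B$, and run the auction with supplies $s\le\hat s$. Hats mark the run with the larger supply.

\begin{prop}[Payment Monotonicity]\label{prop:pay}
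At every moment, $\hat M\le M$ and $\hat\pi\ge\pi$.
\end{prop}

\begin{proof}
By \eqref{eq:phase}, \eqref{eq:exit} and Lemma~\ref{lem:cap}, the excess budgets of both runs obey the same rules:
\begin{equation}\label{eq:scalar}
\partial\Big(\frac Mp\Big)=-\frac1{p^2}\sum_{k\in A}\min\{B_k,M\}\quad\text{in a phase},
\qquad M'=[M-B_j]^+\quad\text{when $j$ exits}.
\end{equation}
By \eqref{eq:start}, $\hat M\le M$ for small $p$. Exits clearly preserve this inequality. In a phase, \eqref{eq:scalar} shows that the continuous function $D=(\hat M-M)/p$ has $\partial D\le0$ wherever $D>0$. So $D$ cannot become positive, since it would be non-increasing after its last preceding zero. Thus $\hat M\le M$ at every moment.

An active player has paid $\pi_i=[B_i-M]^+$ by Lemma~\ref{lem:cap}, so $\hat\pi_i\ge\pi_i$ while $i$ is active. The payments of an inactive player do not change.
\end{proof}

\begin{prop}[Allocation Monotonicity]\label{prop:alloc}
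For every $p>0$, $\hat x(p)\ge x(p)$.
\end{prop}

\begin{proof}
The function $x_i(p)-\pi_i(p)/p$ vanishes for small $p$, by \eqref{eq:start}. It does not jump at exits, where goods are bought at price $p$. In a phase $\partial\pi_i=p\,\partial x_i$, so its right derivative is $\pi_i(p)/p^2$. Hence
\begin{equation}\label{eq:alloc}
x_i(p)=\frac{\pi_i(p)}{p}+\int_0^p\frac{\pi_i(q)}{q^2}\,dq .
\end{equation}
The same formula holds with hats, and Proposition~\ref{prop:pay} compares the right-hand sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:pay} and~\ref{prop:alloc} at $p=\max_i v_i$, after the last exit.
\end{proof}

\section{Qualitative Description of the Auction}

The proof also describes the auction with one state variable. Start $M$ as in \eqref{eq:start} and let it follow \eqref{eq:scalar}. A player starts paying when $M$ drops below her initial budget. From then on she pays one dollar for each dollar that $M$ falls, until she exits. Her allocation is given by \eqref{eq:alloc}.

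\begin{example}
Take two players with $B_1\ge B_2>0$ and $v_1>v_2>0$, and put $T=B_2e^{B_1/B_2-1}$. For $p<v_2$, solving \eqref{eq:scalar} gives
\[
M(p)=\begin{cases}
B_1+B_2-ps & \text{if } ps\le B_2,\\
B_1-B_2\log(ps/B_2) & \text{if } B_2\le ps\le T,\\
B_2T/(ps) & \text{if } ps\ge T.
\end{cases}
\]
In the three ranges zero, one and two players are clinching. Let $m$ be the value of $M$ just before player $2$ exits. The final payments are $\pi_1=B_1-[m-B_2]^+$ and $\pi_2=[B_2-m]^+$, in agreement with the two-player formulas of \cite{DLN,GMP}. As supply arrives, $m$ falls and both payments can only grow.
\end{example}

\begin{thebibliography}{9}

\bibitem{Ausubel}
L.~M. Ausubel.
An efficient ascending-bid auction for multiple objects.
\emph{American Economic Review}, 94(5):1452--1475, 2004.

\bibitem{BBR}
M.~Babaioff, L.~Blumrosen, and A.~Roth.
Auctions with online supply.
In \emph{EC}, pages 13--22, 2010.

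\bibitem{BCMX}
S.~Bhattacharya, V.~Conitzer, K.~Munagala, and L.~Xia.
Incentive compatible budget elicitation in multi-unit auctions.
In \emph{SODA}, 2010. arXiv:0904.3501.

\bibitem{DHH}
N.~R. Devanur, B.~Q. Ha, and J.~D. Hartline.
Prior-free auctions for budgeted agents.
In \emph{EC}, 2013. arXiv:1212.5766.

\bibitem{DLN}
S.~Dobzinski, R.~Lavi, and N.~Nisan.
Multi-unit auctions with budget limits.
\emph{Games and Economic Behavior}, 74:486--503, 2012.

\bibitem{GMP}
G.~Goel, V.~Mirrokni, and R.~Paes Leme.
Clinching auctions with online supply.
In \emph{SODA}, pages 605--619, 2013. Journal version in \emph{Games and Economic Behavior}, 123:342--358, 2020. Statement numbers refer to arXiv:1210.1456.

\bibitem{MS}
M.~Mahdian and A.~Saberi.
Multi-unit auctions with unknown supply.
In \emph{EC}, 2006.

\bibitem{ZLSZXH}
C.~Zhang, Y.~Li, E.~Shi, M.~Zhang, L.~Xia, and Q.~Han.
Sybil-proofness of generalized adaptive clinching and implications for blockchain mechanism design.
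arXiv:2610.36629, 2026.

\end{thebibliography}

\end{document}
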